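# Second-Order Asymptotics of Entropy Accumulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a device with quantum memory that produces $n$ classical outputs in sequence, while an adversary holds a system entangled with it. The entropy accumulation theorem certifies how much secret randomness these outputs contain, up to a penalty of order $\sqrt n$. In this paper, we determine the optimal coefficient of this penalty, with no bound on the dimension of the device or of the adversary. It is a quantile of a two-piece normal distribution whose variances are single-round quantities, and it is strictly smaller than the coefficient obtained from Rényi entropies. Our bound holds under the Markov condition of the entropy accumulation theorem and is attained when the inputs are chosen freely. We also obtain the second-order key length of protocols that accept by a Hoeffding-like test. For these protocols, attacks with memory can be strictly stronger than i.i.d. attacks at second order.

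## I. Introduction

Quantum key distribution and certified random number generation both end by extracting a uniform secret key from data about which an adversary has quantum side information. Suppose that the data consist of $n$ independent copies of a classical-quantum state $\nu_{AE}$, and that the key must be within trace distance $\epsilon$ of an ideal key. The largest key size $M^*$ then satisfies [2]

$$\ln M^*=nH(A|E)-\sqrt{nV(A|E)}\,Q^{-1}(\epsilon)+o(\sqrt n),\tag{1}$$

where $V(A|E)$ is the conditional entropy variance and $Q$ is the standard normal tail function. A similar expansion holds for the smooth min-entropy [3].

In cryptography the rounds cannot be assumed independent, since the adversary may have built the device. The entropy accumulation theorem (EAT) of Dupuis, Fawzi and Renner [4] shows that the first-order term survives, with a penalty of order $\sqrt n$. It underlies the standard security proofs of device-independent cryptography [5]. The coefficient of the penalty was reduced by Dupuis and Fawzi [6] and by quantum probability estimation [7]. More general processes and sharper single-round quantities were treated in [8]–[10].

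All of these results pass through a Rényi entropy, so they are Chernoff bounds. Even with the best possible variance $V$ and the Rényi form of privacy amplification [11], a Chernoff bound gives the coefficient $\sqrt{2V\ln(1/\epsilon)}$, which exceeds the one in (1). Gaussian approximations against general attacks are known for BB84, where the analysis reduces to classical sampling [12]. To our knowledge, the optimal coefficient for entropy accumulation has not been determined.

Related to our work is the analysis of Hoeffding-like tests by Harsha, Ravi and Koch [1]. They use a Pinsker-type inequality to confine the problem to a small neighborhood, replace the divergence there by its linear term, and minimize that term over a $\chi^2$-ball. Similarly, we linearize the conditional entropy in each round and control the remainder by Pinsker-type inequalities that do not depend on the dimension. The main new step is to show that these remainders sum to $o(\sqrt n)$. We also apply the argument of [1] directly to the acceptance test of a protocol.

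In this paper, we show that the optimal coefficient is $\bar Q^{-1}(\epsilon)$, where $\bar Q$ is a two-piece normal tail. Its variances are the extreme variances of the worst-case single-round strategies. The same law occurs in Peng's central limit theorem under variance uncertainty [14] and in the timid/bold feedback codes of Wagner, Shende and Altuğ [15]. We borrow the comparison with a nonlinear heat equation from the former and the switching rule from the latter.

Section II formulates the problem and Section III states the results. Section IV proves the two theorems and Section V concludes. The remaining proofs are in the appendices.

## II. Notations and Problem Formulation

### A. Notations

Hilbert spaces have finite but arbitrary dimension, and entropies are in nats. For $\tau\ge0$, the operator $\ln\tau$ is set to zero on the kernel, so $\tau^{it}=e^{it\ln\tau}$ is unitary. We write $D(\tau\|\tau')=\operatorname{Tr}\tau(\ln\tau-\ln\tau')$ also for unnormalized operators with $\operatorname{supp}\tau\subseteq\operatorname{supp}\tau'$.

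For a vector $\varphi$ and a subsystem $F$, let $\varphi_F$ be the marginal of $|\varphi\rangle\langle\varphi|$. By the Schmidt decomposition, every function $g$ satisfies

$$g(\varphi_F)\varphi=g(\varphi_{F^c})\varphi.\tag{2}$$

A real function of a vector has gradient $\nabla\Psi$ if its derivative in the direction $\xi$ is $2\operatorname{Re}\langle\nabla\Psi,\xi\rangle$.

Fix finite alphabets $\mathcal A$ and $\mathcal B$. Consider a state $\nu_{ABE}=\sum_{a,b}|ab\rangle\langle ab|\otimes\nu^{ab}$ and put $\nu^b=\sum_a\nu^{ab}$. Let $\Pi^{ab}_\lambda$ and $\Pi^b_{\lambda'}$ be the spectral projectors of $\nu^{ab}$ and $\nu^b$ for positive eigenvalues. Following Nussbaum and Szkoła [13], give $(a,b,\lambda,\lambda')$ the probability $\lambda\operatorname{Tr}\Pi^{ab}_\lambda\Pi^b_{\lambda'}$, and define the *entropy density* $L\triangleq\ln(\lambda'/\lambda)$. Then

$$\mathbb EL=H(A|BE)_\nu,\qquad \mathbb Ee^{L}\le|\mathcal A|,\qquad \mathbb Ee^{-L}\le1,\tag{3}$$

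where the last bound uses $\nu^{ab}\le\nu^b$. Every moment of $L$ is therefore bounded independently of $\nu$.

### B. Attacks and Protocols

**Definition 1.** A *model* $\mathcal G$ is a set of POVMs $\{G_{ab}\}$, each acting on some system $R$. A *strategy* is a state with $\nu^{ab}=\operatorname{Tr}_R[G_{ab}\,\omega_{RE}]$ for some $G\in\mathcal G$ and some state $\omega_{RE}$. The model has *free inputs* if:

1. $\sum_aG_{ab}=\mu(b)I$ for all $G\in\mathcal G$ and a fixed positive distribution $\mu$;
2. $\mathcal G$ is closed under changes of basis, direct sums, and $G\mapsto G\otimes I$.

A Bell test with untrusted devices has free inputs. There $b$ is the pair of settings, $a$ is the pair of outcomes, and $G_{ab}=\mu(b)G'_{a_1|b_1}G''_{a_2|b_2}$ with commuting POVMs $G'$ and $G''$. A trusted measurement of an untrusted source in a random basis is another example.

**Definition 2.** An *attack* consists of a state $\rho_{R_0E}$ and instruments $R_{j-1}\to A_jB_jR_j$, $j=1,\dots,n$, whose POVMs belong to $\mathcal G$. The output state $\rho_{A^nB^nE}$ must satisfy

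$$I(A^{j-1};B_j|B^{j-1}E)_\rho=0,\qquad j=1,\dots,n.\tag{4}$$

This is the setting of the EAT [4] with classical outputs. With free inputs, (4) holds automatically.

A *protocol* chooses a key size $M$ as a function of the joint type of $(A^n,B^n)$, where $M=1$ means abort. An *extractor* computes a key in $\{1,\dots,M\}$ from $(A^n,B^n)$ and an independent public seed. The *secrecy error* is the trace distance between two states of the key, $M$, the seed, $B^n$ and $E$: the real state, and the one in which the key is replaced by a fresh uniform element of $\{1,\dots,M\}$. By *hashing* we mean applying to $A^n$ a random function under which distinct strings collide with probability exactly $1/M$.

## III. Second-Order Asymptotics of Entropy Accumulation

**Definition 3.** For $f:\mathcal A\times\mathcal B\to\mathbb R$ and a strategy $\nu$, let

$$\delta(\nu)\triangleq\mathbb E[L-f(A,B)],\qquad V(\nu)\triangleq\mathbb E[(L-f(A,B))^2].$$

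We call $f$ a *tight tradeoff function* if $\inf_\nu\delta(\nu)=0$. In this case, define

$$V_+\triangleq\lim_{\eta\downarrow0}\sup_{\delta(\nu)\le\eta}V(\nu),\qquad V_-\triangleq\lim_{\eta\downarrow0}\inf_{\delta(\nu)\le\eta}V(\nu).$$

A tight tradeoff function is an affine min-tradeoff function in the sense of [4] that cannot be raised by a constant. For $V_+>0$ and $s_\pm=\sqrt{V_\pm}$, put

$$\bar Q(r)\triangleq\begin{cases}\dfrac{2s_+}{s_++s_-}\,Q(r/s_+),&r\ge0,\\[2mm]1-\dfrac{2s_-}{s_++s_-}\,Q(-r/s_-),&r<0,\end{cases}\tag{5}$$

where the second line equals $1$ if $s_-=0$. The function $\bar Q$ is continuous and takes each value in $(0,1)$ exactly once.

For an attack, write $f_j=f(A_j,B_j)$, let $L_j$ be the entropy density of $\rho_{A^jB^jE}$, and set

$$Y_j\triangleq f_1+\dots+f_j-L_j,\qquad Y_0\triangleq0.$$

**Theorem 1.** Let $f$ be a tight tradeoff function with $V_+>0$, and let $r\in\mathbb R$. Consider the protocol with $M=\max\{1,\lfloor\exp(\sum_jf_j-r\sqrt n)\rfloor\}$.

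*Part 1:* We have

$$\limsup_{n\to\infty}\ \sup_{\text{attacks}}\Pr[Y_n\ge r\sqrt n]\le\bar Q(r),\tag{6}$$

and hashing has secrecy error at most $\bar Q(r)+o(1)$, uniformly over all attacks.

*Part 2:* If the model has free inputs, then for every extractor there is an attack with secrecy error at least $\bar Q(r)-o(1)$. Moreover, (6) holds with equality.

*Proof:* See Section IV. ∎

With free inputs, the optimal coefficient at secrecy error $\epsilon$ is thus $\bar Q^{-1}(\epsilon)$. Since $\bar Q(r)\le2Q(r/s_+)<e^{-r^2/(2V_+)}$ for $r>0$, it is strictly below the Chernoff coefficient $\sqrt{2V_+\ln(1/\epsilon)}$ for every $\epsilon\in(0,1)$. If $V_-=V_+$, it equals $\sqrt{V_+}\,Q^{-1}(\epsilon)$, as in (1).

The bound can also be put in the customary form of the EAT, with smoothing in purified distance.

**Corollary 2.** Let $f$ be as in Theorem 1, $\epsilon\in(0,1)$ and $p_0\in(0,1]$. Let $\Omega$ be an event determined by $(A^n,B^n)$, with $\Pr[\Omega]\ge p_0$, on which $\sum_jf_j\ge nh_0$. Then, uniformly over all attacks,

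$$H^\epsilon_{\min}(A^n|B^nE)_{\rho|\Omega}\ge nh_0-\sqrt n\,\bar Q^{-1}(p_0\epsilon^2)-o(\sqrt n).$$

*Proof:* See Appendix D. ∎

We next consider fixed-length protocols in a model with free inputs. Let $C\in\mathcal C$ be a fixed function of $(A,B)$. The protocol outputs a key of a fixed size if the type of $C^n$ lies in an acceptance region $\Omega_n$, and it aborts otherwise.

Let $h(P)$ be the infimum of $H(A|BE)_\nu$ over strategies with $C\sim P$. This function is convex, because strategies can be mixed with a flag given to $E$. We call $P$ *regular* if:

1. $P$ is an interior point, relative to the simplex, of the set of attainable laws, and $h(P)>0$;
2. $h$ is differentiable at $P$, and its tangent there meets its graph only at $P$.

The tangent has the form $P'\mapsto\langle f,P'\rangle$ for a tight tradeoff function $f$ on $\mathcal C$. Let $\sigma_f^2=\operatorname{Var}_Pf$.

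**Definition 4.** The regions $\Omega_n$ have *margin* $m$ if:

1. $\sqrt n\langle f,T-P\rangle\ge-m-o(1)$ uniformly over $T\in\Omega_n$;
2. for every $\zeta>0$ there are $\varrho>0$ and a zero-sum vector $z$ with $\langle f,z\rangle\le-m+\zeta$ such that, for large $n$, $\Omega_n$ contains all types with $\|\sqrt n(T-P)-z\|\le\varrho$.

**Theorem 3.** Let the model have free inputs, let $P$ be regular with $V_+>0$, and let $\Omega_n$ have margin $m$. For $0<\epsilon<1$, the largest key size $M_n^*$ for which some extractor has secrecy error at most $\epsilon$ against all attacks satisfies

$$\ln M_n^*=nh(P)-\sqrt n\,\big(m+\bar Q^{-1}(\epsilon)\big)+o(\sqrt n).\tag{7}$$

*Proof:* See Section IV-C. ∎

We evaluate $m$ for two tests under which an honest i.i.d. device with law $P$ aborts with limiting probability $\alpha$.

*Score test:* For $\sigma_f>0$, accept if $\sqrt n\langle f,T-P\rangle\ge-\sigma_fQ^{-1}(\alpha)$. Then $m=\sigma_fQ^{-1}(\alpha)$.

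*Hoeffding-like test:* Let $\tilde D(T\|P)=\eta_0\chi^2(T,P)+O(\|T-P\|^3)$ and $\tilde D(T\|P)\ge c\|T-P\|^2$, with $\eta_0,c>0$. Accept if $n\tilde D(T\|P)<\eta_0q_\alpha$, where $q_\alpha$ is the upper $\alpha$-quantile of the $\chi^2$-distribution with $|\mathcal C|-1$ degrees of freedom. As in [1], the rescaled region lies between the two ellipsoids $\sum_iz_i^2/P_i\le q_\alpha\mp o(1)$. By the Cauchy–Schwarz inequality, the minimum of $\langle f,z\rangle$ over zero-sum vectors in the limiting ellipsoid is $-\sigma_f\sqrt{q_\alpha}$. Hence $m=\sigma_f\sqrt{q_\alpha}$.

For fixed-length protocols, memory helps the adversary even when $V_-=V_+$.

**Corollary 4.** In the setting of Theorem 3, let $\sigma_f>0$ and $V_->0$. Suppose that the correlation coefficient of $f$ and $f-L$ under $\nu$ stays bounded away from $1$ as $\delta(\nu)\to0$. Then, for some $\zeta>0$ and all large $n$, hashing to $\ln M_n^*+\zeta\sqrt n$ nats has secrecy error at most $\epsilon$ against all i.i.d. attacks $\nu^{\otimes n}$.

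*Proof:* See Appendix E, which also verifies the hypotheses for a qubit measured in two conjugate bases. ∎

## IV. Proofs of Theorems 1 and 3

Throughout, $\theta\triangleq n^{-1/2}$. Constants $c$ and the terms $O(\cdot)$ and $o(\cdot)$ may depend on the model, on $f$, and on fixed test functions. They never depend on the attack, the round, or the dimensions.

### A. Proof of Part 1 of Theorem 1

We first show that entropies can be linearized uniformly in the dimension.

**Lemma 5.** Fix $\kappa\ge1$. Consider vectors $\varphi$ and operators $\tau\ge0$ on a subsystem $F$ such that $\|\varphi\|\le\kappa$, $\operatorname{Tr}\tau\le\kappa$ and $\varphi_F\le\kappa\tau$. On such pairs, $\ell(\varphi,\tau)\triangleq(\ln\varphi_F-\ln\tau)\varphi$ satisfies

$$\|\ell(\varphi,\tau)\|\le c,\qquad\|\ell(\varphi,\tau)-\ell(\varphi',\tau')\|\le c\,(\|\varphi-\varphi'\|+\|\tau-\tau'\|_1)^{1/4},$$

where $c$ depends only on $\kappa$.

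*Proof:* See Appendix A. ∎

The function $\varphi\mapsto\operatorname{Tr}\varphi_F\ln\varphi_F$ is the sum of the even $C^1$ function $s^2\ln s^2$ over the Schmidt coefficients. It is therefore $C^1$, with gradient $(\ln\varphi_F+1)\varphi$. Hence

$$H(X|F)_\varphi\triangleq\operatorname{Tr}\varphi_F\ln\varphi_F-\operatorname{Tr}\varphi_{XF}\ln\varphi_{XF}$$

has gradient $\Lambda[\varphi]\varphi$, where $\Lambda[\varphi]\triangleq\ln\varphi_F-\ln\varphi_{XF}$. Since $\varphi_{XF}\le(\dim X)\,I_X\otimes\varphi_F$, Lemma 5 shows that this gradient is bounded and $\frac14$-Hölder on bounded sets. The only dimension that enters the constants is $\dim X$.

The next lemma contains our Pinsker-type inequalities. Its second part is a stability result for data processing, in the spirit of [17].

**Lemma 6.**

1. Let $\Gamma\ge0$ be a function on a linear space. Suppose that $\Gamma(\varphi)\le\kappa$ and that $\nabla\Gamma$ is $\frac14$-Hölder with constant $\kappa$ on the unit ball around $\varphi$. Then $\|\nabla\Gamma(\varphi)\|\le c\,\Gamma(\varphi)^{1/5}$.
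2. Let $\psi$ be a unit vector and $\varphi=x\psi$, where $x$ acts on $(XF)^c$ and $\|x\|\le\kappa$. Then
$$\|(\Lambda[\varphi]-\Lambda[\psi])\varphi\|\le c\,\big(D(\varphi_{XF}\|\psi_{XF})-D(\varphi_F\|\psi_F)\big)^{1/5}.$$

Here $c$ depends only on $\kappa$ and $\dim X$.

*Proof:* See Appendix B. ∎

Fix an attack and a purification $\psi$ of $\rho_{A^nB^nE}$, and denote all marginals of $\psi$ by $\rho$. Let $S_j=A^jB^jE$ and $F_j=S_j^c$, so that $F_{j-1}=A_jB_jF_j$. Define

$$H_j\triangleq\ln\rho_{F_j}-\ln\rho_{B^jE}+\sum_{i\le j}f_i,\qquad K_j\triangleq\ln\rho_{F_j}-\ln\rho_{S_{j-1}B_j}+f_j.$$

Each is a sum of commuting terms. By (2), the spectral law of $H_j$ in $\psi$ is the law of $Y_j$. The spectral law of $K_j$ is the law of $f-L$ for the state $\rho_{A_jB_jS_{j-1}}$. By (3), it follows that $\|K_j^k\psi\|=O(1)$ for each $k$.

Again by (2), $e^{itH_j}\psi=U_j(t)\psi$ and $e^{itK_j}\psi=W_j(t)\psi$, where

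$$U_j(t)\triangleq e^{it\sum_{i\le j}f_i}\rho_{B^jE}^{-it}\rho_{S_j}^{it},\qquad W_j(t)\triangleq e^{itf_j}\rho_{F_j}^{it}\rho_{A_jF_j}^{-it}$$

are unitaries on $S_j$ and on $F_{j-1}$, respectively. Likewise, $K_j\psi=Z_j\psi$ for the Hermitian operator

$$Z_j\triangleq\ln\rho_{F_j}-\ln\rho_{A_jF_j}+f_j$$

on $F_{j-1}$.

By [16], a state with $I(X;Z|Y)=0$ has the form $\bigoplus_kq_k\,\rho_{XY_k'}\otimes\rho_{Y_k''Z}$ for a decomposition $Y=\bigoplus_kY_k'\otimes Y_k''$. Consequently, $\rho_{YZ}^{-it}\rho_{XYZ}^{it}=\rho_Y^{-it}\rho_{XY}^{it}$ on its support. Apply this identity to the Markov chain (4) and the vector $\rho_{S_{j-1}B_j}^{-it}\psi$. We obtain the recursion

$$U_j(t)\psi=U_{j-1}(t)\,e^{itK_j}\psi.\tag{8}$$

For a real $p\in C_c^\infty(\mathbb R)$, write $p(y)=\int\hat p(t)e^{ity}dt$ and define

$$x_j[p]\triangleq\int\hat p(t)U_j(\theta t)\,dt,\qquad\varphi_j[p]\triangleq x_j[p]\psi=p(\theta H_j)\psi.$$

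The vector $\varphi_j[p]$ plays the role of the state conditioned on the value of $Y_j$. The operator $x_j[p]$ acts on $S_j$ and has norm $O(1)$. Expanding (8) gives

$$\varphi_j[p]-\varphi_{j-1}[p]=\theta Z_j\varphi_{j-1}[p']+O(\theta^2),\qquad\|Z_j\varphi_{j-1}[p]\|=O(1).\tag{9}$$

**Lemma 7.** Let $g'=p^2$ and $g''=p_+^2-p_-^2$ with real $p,p_\pm\in C_c^\infty$. Then, writing $\varphi=\varphi_{j-1}$,

$$\mathbb Eg(\theta Y_j)-\mathbb Eg(\theta Y_{j-1})=\theta\langle\varphi[p],Z_j\varphi[p]\rangle+\frac{\theta^2}2\big(\|Z_j\varphi[p_+]\|^2-\|Z_j\varphi[p_-]\|^2\big)+O(\theta^{5/2}).$$

*Proof:* See Appendix C. ∎

Such functions $p_\pm$ exist for every $p$. Take $\eta>0$ and a cutoff $0\le\chi\le1$ in $C_c^\infty$ that equals $1$ on the support of $g''$, and put

$$p_\pm=\chi\cdot\Big(\tfrac12\big(\sqrt{(g'')^2+\eta^2}\pm g''\big)\Big)^{1/2}.\tag{10}$$

We now bring in the tradeoff function. Let

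$$\Phi_j(\varphi)\triangleq H(A_j|F_j)_\varphi+\langle\varphi,f_j\varphi\rangle=-H(A_j|B_jS_{j-1})_\varphi+\langle\varphi,f_j\varphi\rangle.$$

Let $\mathcal R_j$ be the space of vectors $x\psi$ with $x$ acting on $S_{j-1}$. It is the tensor product of the space of $S_{j-1}$ with $\operatorname{supp}\rho_{F_{j-1}}$.

Such an $x$ commutes with the $j$th instrument. So for nonzero $\varphi\in\mathcal R_j$, the normalized marginal on $A_jB_jS_{j-1}$ is a strategy $\nu$, and

$$\Phi_j(\varphi)=-\|\varphi\|^2\delta(\nu)\le0,\qquad\|\nabla\Phi_j(\varphi)\|^2=\|\varphi\|^2V(\nu).\tag{11}$$

Put $D_j(\varphi)=D(\varphi_{F_j}\|\rho_{F_j})$ and $\ell_j(\varphi)=\ell(\varphi,\rho_{F_j})$, so that $\nabla D_j(\varphi)=\ell_j(\varphi)+\varphi$. For $\varphi=\varphi_{j-1}[p]$, define the nonnegative numbers

$$\delta_j[p]\triangleq-\Phi_j(\varphi),\qquad\gamma_j[p]\triangleq D_{j-1}(\varphi)-D_j(\varphi).$$

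The linearization error $\langle\varphi,Z_j\varphi\rangle-\Phi_j(\varphi)$ equals $D(\varphi_{A_jF_j}\|\rho_{A_jF_j})-D_j(\varphi)$. Data processing therefore gives

$$0\le\langle\varphi,Z_j\varphi\rangle+\delta_j[p]\le\gamma_j[p].\tag{12}$$

Apply part 2 of Lemma 6 with $F=F_j$, once with $X=A_j$ and once with $X=A_jB_j$. Apply part 1 to $-\Phi_j$ on $\mathcal R_j$. With $\Pi_{\mathcal R_j}$ the projector onto $\mathcal R_j$, this yields

$$\begin{aligned}\|Z_j\varphi-\nabla\Phi_j(\varphi)\|&\le c\,\gamma_j[p]^{1/5},\\ \|\ell_j(\varphi)-\ell_{j-1}(\varphi)\|&\le c\,\gamma_j[p]^{1/5},\\ \|\Pi_{\mathcal R_j}\nabla\Phi_j(\varphi)\|&\le c\,\delta_j[p]^{1/5}.\end{aligned}\tag{13}$$

**Lemma 8.** For every real $p\in C_c^\infty$, we have $\sum_j\delta_j[p]=O(n^{1/2})$ and $\sum_j\gamma_j[p]=O(n^{2/5})$.

*Proof:* The numbers $D_j(\varphi_j[p])$ are bounded, so

$$\sum_j\gamma_j[p]=\sum_j\big(D_j(\varphi_j[p])-D_j(\varphi_{j-1}[p])\big)+O(1).\tag{14}$$

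Every vector on the segment from $\varphi_{j-1}[p]$ to $\varphi_j[p]$ has the form $x\psi$ with $x$ bounded and acting on $S_j$. Its marginal on $F_j$ is at most $\|x\|^2\rho_{F_j}$, so Lemma 5 applies along the segment. Write $\varphi=\varphi_{j-1}[p]$ and $\varphi'=\varphi_{j-1}[p']$. By (9), the $j$th summand on the right of (14) is

$$2\theta\operatorname{Re}\langle\ell_j(\varphi)+\varphi,\,Z_j\varphi'\rangle+O(\theta^{5/4}).\tag{15}$$

The inner product is bounded, which gives the preliminary estimate $\sum_j\gamma_j[p]=O(\sqrt n)$.

Next, sum Lemma 7 over $j$ for a primitive $g$ of $p^2$. Since $g$ is bounded, $\sum_j\langle\varphi,Z_j\varphi\rangle=O(\sqrt n)$. By (12), $\sum_j\delta_j[p]=O(\sqrt n)$. Jensen's inequality now shows that, for every $p$,

$$\frac1n\sum_j\big(\gamma_j[p]^{1/5}+\delta_j[p]^{1/5}\big)=O(n^{-1/10}).\tag{16}$$

We return to (15). By (13), replacing $\ell_j(\varphi)$ by $\ell_{j-1}(\varphi)$ and $Z_j\varphi'$ by $\nabla\Phi_j(\varphi')$ changes the inner product by $O(\gamma_j[p]^{1/5}+\gamma_j[p']^{1/5})$. The vector $\ell_{j-1}(\varphi)+\varphi$ lies in $\mathcal R_j$, because both logarithms in $\ell_{j-1}$ preserve $\operatorname{supp}\rho_{F_{j-1}}$. The new inner product is therefore $O(\delta_j[p']^{1/5})$.

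Using (16) for $p$ and $p'$, we conclude that (14) is $O(\theta n^{9/10}+n\theta^{5/4})=O(n^{2/5})$. ∎

Define $\mathcal Lg\triangleq\frac12\max\{V_+g'',V_-g''\}$.

**Lemma 9.** Let $g$ be bounded, nondecreasing and $C^2$, with $g''$ vanishing at infinity. Then, uniformly in $0\le i\le k\le n$,

$$\mathbb Eg(\theta Y_k)-\mathbb Eg(\theta Y_i)\le\frac1n\sum_{j=i}^{k-1}\mathbb E\,\mathcal Lg(\theta Y_j)+o(1).\tag{17}$$

*Proof:* Both sides are stable under uniform approximation of $g$ and $g''$. We may therefore assume that $g'=p^2$ with $p\in C_c^\infty$. To obtain such a $p$, mollify $g'$, add a small positive constant, take the square root, and multiply by a wide cutoff.

Choose $p_\pm$ as in (10) and sum Lemma 7 over $i<j\le k$. By (12) and Lemma 8, the linear terms contribute at most $\theta\sum_j\gamma_j[p]=o(1)$. In the quadratic terms, (13) and (16) allow us to replace $Z_j\varphi[p_\pm]$ by $\nabla\Phi_j(\varphi[p_\pm])$ at a total cost $o(1)$.

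Since $V(\nu)$ is bounded, there is a constant $c_\eta$ such that all strategies satisfy

$$V_--\eta-c_\eta\delta(\nu)\le V(\nu)\le V_++\eta+c_\eta\delta(\nu).$$

Also $\|\varphi_j[p_\pm]\|^2=\mathbb Ep_\pm^2(\theta Y_j)$. By (11) and Lemma 8, the quadratic terms contribute at most

$$\frac1{2n}\sum_{j=i}^{k-1}\mathbb E\big[(V_+p_+^2-V_-p_-^2)(\theta Y_j)\big]+O(\eta)+o(1).$$

By (10), $V_+p_+^2-V_-p_-^2\le2\mathcal Lg+V_+\eta$. Letting $\eta\downarrow0$ after $n\to\infty$ proves (17). ∎

For $\beta,\eta\in(0,1)$, let $\bar Q_\eta$ be given by (5) with variances $V_\pm+\eta$, and set

$$u(t,y)\triangleq\bar Q_\eta\Big(\frac{r-y}{\sqrt{1+\beta-t}}\Big),\qquad0\le t\le1.$$

This function is increasing in $y$, convex for $y<r$, and concave for $y>r$. The derivatives $u_t$ and $u_{yy}$ are bounded and Lipschitz. Differentiation gives $u_t+\mathcal Lu=-\frac\eta2u_{yy}$ and $|u_{yy}|\le c/(\beta\sqrt\eta)$, with $c$ independent of $\beta$ and $\eta$. Hence

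$$|u_t+\mathcal Lu|\le c\sqrt\eta/\beta.\tag{18}$$

Fix $N$ and cut $\{0,\dots,n\}$ at the points of one residue class modulo $\lceil n/N\rceil$. On each piece apply Lemma 9 to $u(t,\cdot)$, with $t$ frozen at the left endpoint divided by $n$. The $o(1)$ term is uniform in $t$, since $u$ and $u_{yy}$ depend continuously on $t$ in the uniform norm. Accounting for the change of $t$ at the cut points, we find

$$\mathbb Eu(1,\theta Y_n)-u(0,0)\le\frac1n\sum_j\mathbb E\,\mathcal Lu(\tfrac jn,\theta Y_j)+\frac{\lceil n/N\rceil}n\sum_{j\text{ a cut point}}\mathbb Eu_t(\tfrac jn,\theta Y_j)+O(N^{-1})+o(1).$$

Averaging over the residue classes turns the second term into $\frac1n\sum_j\mathbb Eu_t(j/n,\theta Y_j)$. Letting $n\to\infty$ and then $N\to\infty$, we obtain from (18) that

$$\limsup_{n\to\infty}\ \sup_{\text{attacks}}\mathbb Eu(1,\theta Y_n)\le u(0,0)+c\sqrt\eta/\beta.$$

Now let $\eta\downarrow0$ and then $\beta\downarrow0$. Then $u(0,0)\to\bar Q(r)$, and $u(1,y)\to\mathbf 1\{y>r\}$ uniformly outside any neighborhood of $r$. Since $r$ is arbitrary and $\bar Q$ is continuous, (6) follows.

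The last step is a hashing bound that does not depend on the dimension. It follows the splitting idea of [2]; see also [18].

**Lemma 10.** For every protocol and attack, hashing has secrecy error at most

$$\Pr[M>1,\ L_n\le\ln M+2n^{1/4}]+o(1).$$

*Proof:* See Appendix D. ∎

For the protocol of Theorem 1, this event implies $Y_n\ge r\sqrt n-2n^{1/4}$. Together with (6), this completes the proof of Part 1. ∎

### B. Proof of Part 2 of Theorem 1

We construct attacks in which the device keeps track of the entropy it has produced.

A *packet* consists of several copies of a pure state $\omega_{RE}$, together with a POVM $G\in\mathcal G$. Every strategy can be realized with a pure state by adding an ancilla to $R$. The attack prepares $J$ packets, where $J$ does not depend on $n$. The device holds the $R$ halves and the adversary holds the $E$ halves. The device proceeds as follows.

1. As part of the initial state preparation, it measures $k_i=\lfloor-\ln\bigotimes\omega_R\rfloor$ on each packet $i$. By (2), this has the same effect as measuring $\lfloor-\ln\bigotimes\omega_E\rfloor$.
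2. It uses a packet by measuring one copy per round, with Kraus operators $G_{ab}^{1/2}$.
3. When the packet is used up, it measures $l_i=\lfloor-\ln\bigotimes\tau^{ab}\rfloor$. Here $\tau^{ab}=G_{ab}^{1/2}\omega_RG_{ab}^{1/2}/\mu(b)$ is evaluated at the observed outcomes.
4. It selects the next packet using only the data of the packets already used.

For unused packets we set $l_i=k_i$. The POVM of each round is a direct sum, over the classical memory, of POVMs $G\otimes I$. This is therefore an attack.

The two observables of a packet can be taken to act on different systems, and $\nu^b=\mu(b)\omega_E$. By (2), the outcomes of a used packet and the difference of its unrounded observables are distributed as i.i.d. copies of $(A,B)$ together with the corresponding sum $\sum L$. In particular, $l_i-k_i$ is within $1$ of that sum. Put $\hat L\triangleq\sum_i(l_i-k_i)$.

**Lemma 11.** For every protocol and extractor, such an attack has secrecy error at least $\Pr[\hat L\le\ln M-n^{1/4}]-o(1)$.

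*Proof:* Call an outcome $(a^n,b^n,k,l)$ *exposed* if $\hat L\le\ln M-n^{1/4}$ and $|l_i-k_i|\le n^2$ for all $i$. By (3), the second condition fails with probability $o(1)$.

Fix $b^n$ and one of the boundedly many orders in which packets can be used. Since $\sum_a\operatorname{Tr}\tau^{ab}=1$, the eigenvalues of $\bigotimes\tau^{ab}$, taken over all output strings of a packet, sum to $1$. The number of them that give the value $l_i$ is thus at most $e^{l_i+1}q_i(l_i)$, for some probability distribution $q_i$. The same holds for $\bigotimes\omega_R$ in an unused packet.

Given an outcome, the packets are in a pure state. Hence, for fixed $k$ and $l$, the ranks of the conditional states of $E$, summed over $a^n$, total at most $e^{J+\sum_il_i}\prod_iq_i(l_i)$. These states are supported in the spectral subspace of $\rho_E$ labelled by $k$, on which $\rho_E\le e^{-\sum_ik_i}$. Different values of $k$ label orthogonal subspaces.

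Consider the following test. Given $b^n$, the seed, $M$ and the key, project $E$ onto the sum of the supports of all exposed outcomes consistent with them. The real state passes with probability at least $\Pr[\text{exposed}]$.

In the ideal state, for each seed, the block of $b^n$, $M$ and a key value is at most $\mu^n(b^n)\rho_E/M$. For fixed $b^n$, $M$ and order, the contribution to the passing probability is therefore at most $\mu^n(b^n)$ times

$$\sum_{k,l\text{ exposed}}\frac{e^{J+\hat L}}M\prod_iq_i(l_i)\le e^{J-n^{1/4}}(2n^2+1)^J.$$

There are polynomially many values of $M$, so the ideal state passes with probability $o(1)$. ∎

Choose strategies $\nu^\pm$, depending on $n$, with $\delta(\nu^\pm)\le1/n$ and $|V(\nu^\pm)-V_\pm|\le1/n$. Divide the rounds into $N$ nearly equal blocks, and prepare one packet of each strategy for each block. Let $\hat Y$ be the running value of $\sum_jf_j-\hat L$ over the packets used so far. The device uses $\nu^+$ in the next block if $\theta\hat Y<r$, and $\nu^-$ otherwise.

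Given the past, the increment of $\theta\hat Y$ has mean $o(1)$, second moment $V_\pm/N+o(1)$, and third absolute moment $O(N^{-3/2})$. The selected variance attains the maximum in $\mathcal Lu$. Taylor's formula and (18) give, for the final value of $\hat Y$,

$$\mathbb Eu(1,\theta\hat Y)\ge u(0,0)-c\sqrt\eta/\beta-O(N^{-1/2})-o(1).$$

Choose first $\beta$, then $\eta$, then $N$. For every $r$ and $\zeta>0$, we obtain attacks with

$$\Pr[\theta\hat Y\ge r-\zeta]\ge\bar Q(r)-\zeta\quad\text{for all large }n.\tag{19}$$

For the protocol of Theorem 1, $\ln M\ge\sum_jf_j-r\sqrt n-\ln2$. Apply (19) with $r+2\zeta$ in place of $r$. By Lemma 11, the secrecy error is at least $\bar Q(r+2\zeta)-\zeta-o(1)$. Letting $\zeta\downarrow0$ proves the first claim. Equality in (6) follows from this claim, Lemma 10, and the continuity of $\bar Q$. ∎

**Remark 1.** If $V_-=V_+$, a single packet suffices. Step 1 then amounts to a pinching of $E$, which cannot increase the secrecy error. In this case an i.i.d. attack is second-order optimal against the protocol of Theorem 1.

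### C. Proof of Theorem 3

Let $\ln M=nh(P)-\sqrt n(m+r)+o(1)$. On acceptance, $\sum_jf_j\ge nh(P)-m\sqrt n-o(\sqrt n)$. By Lemma 10 and (6), hashing has secrecy error at most $\bar Q(r)+o(1)$. Taking $r>\bar Q^{-1}(\epsilon)$ proves the lower bound in (7).

For the upper bound, the device steers the type to the least favorable point of the acceptance region. Fix $\zeta>0$ and take $z$ and $\varrho$ from Definition 4. Reduce $\varrho$ so that $\|f\|\varrho\le\zeta$.

By regularity and convexity, $\delta(\nu)\to0$ forces the law of $C$ to tend to $P$. We can therefore choose $\nu^\pm$ with laws within $1/n$ of $P$. Let $n_0=\lceil n^{3/4}\rceil$, and run the attack of (19), with $r+5\zeta$ in place of $r$, on the first $n-n_0$ rounds.

Let $z_0=\theta\sum_j(e_{C_j}-P)$, where the sum is over these rounds and $e_C$ is a unit vector. The vector $z_0$ is a martingale sum plus $o(1)$, so its second moment is bounded. With probability at least $1-\zeta$, the vector $z-z_0$ is thus within $\varrho/2$ of a point $y$ of a fixed finite set of zero-sum vectors.

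For each such $y$, prepare a packet of $n_0$ copies of a strategy $\nu^y$ with law $P+y\sqrt n/n_0$. Since $h$ is differentiable at the interior point $P$, we can take $\delta(\nu^y)=o(\sqrt n/n_0)$. The device uses the appropriate packet in the last $n_0$ rounds.

By Chebyshev's inequality, with probability $1-o(1)$ this packet changes $\hat Y$ by $o(\sqrt n)$ and brings $\sqrt n(T-P)$ within $\varrho$ of $z$. The protocol then accepts, and $\sum_jf_j\le nh(P)-\sqrt n(m-2\zeta)$. Consequently, with probability at least $\bar Q(r+5\zeta)-2\zeta-o(1)$, the protocol accepts and

$$\hat L\le nh(P)-\sqrt n(m+r+\zeta).$$

Let $r<\bar Q^{-1}(\epsilon)$ and take $\zeta$ small. By Lemma 11, every key of size $M$ or larger has secrecy error above $\epsilon$ for large $n$. ∎

## V. Conclusions

We proved an entropy accumulation theorem for classical outputs with second-order coefficient $\bar Q^{-1}(\epsilon)$, and showed that no extractor can improve on it when the inputs are free. For fixed-length protocols, the acceptance test adds its margin to this coefficient. An adversary with memory can exploit the whole margin, whereas an i.i.d. adversary in general cannot.

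Our results are asymptotic, and we have not made the $o(\sqrt n)$ terms explicit. The optimal attacks use joint operations on the device memory between rounds, as the EAT permits. We do not treat the generalized setting of [8], in which the adversary's system is updated in every round. There the recursion (8) is not available, and the optimal coefficient remains to be found.

## Appendix A: Proof of Lemma 5

Let $K=\ln\varphi_{F^c}-\ln\tau$. By (2), $K\varphi=\ell(\varphi,\tau)$ and $e^{itK}\varphi=\tau^{-it}\varphi_F^{it}\varphi$. We have

$$\langle\varphi,e^K\varphi\rangle=\operatorname{Tr}\varphi_F^2\tau^{-1}\le\kappa^3,\qquad\langle\varphi,e^{-K}\varphi\rangle\le\operatorname{Tr}\tau\le\kappa.$$

Hence $\|K\varphi\|$ and $\|K^2\varphi\|$ are bounded, and for $0<t\le1$,

$$\ell(\varphi,\tau)=\frac{\tau^{-it}\varphi_F^{it}\varphi-\varphi}{it}+O(t).\tag{20}$$

A Lipschitz function, applied to Hermitian matrices, is Lipschitz with the same constant in the Hilbert–Schmidt norm. The functions $s\mapsto s|s|^{\pm2it}$ are $3$-Lipschitz. View $\varphi$ as a matrix and pass to its Hermitian dilation. It follows that $\xi=\varphi_F^{it}\varphi$ is a Lipschitz function of $\varphi$, with an absolute constant.

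Since $\xi_F=\varphi_F\le\kappa\tau$, we also have

$$\|(\tau^{-it}-\tau'^{-it})\xi\|\le\sqrt\kappa\,\|(\tau^{-it}-\tau'^{-it})\tau^{1/2}\|_2\le4\sqrt\kappa\,\|\tau^{1/2}-\tau'^{1/2}\|_2\le4\sqrt\kappa\,\|\tau-\tau'\|_1^{1/2}.$$

The second step adds and subtracts $\tau'^{1/2-it}$, and the third is the Powers–Størmer inequality [19].

Let $d=\|\varphi-\varphi'\|+\|\tau-\tau'\|_1$. By (20), $\|\ell(\varphi,\tau)-\ell(\varphi',\tau')\|\le c(t+d^{1/2}/t)$. Take $t=\min\{1,d^{1/4}\}$. ∎

## Appendix B: Proof of Lemma 6

For part 1, move a distance $s\in(0,1]$ against the gradient. This gives

$$0\le\Gamma(\varphi)-2s\|\nabla\Gamma(\varphi)\|+2\kappa s^{5/4}.$$

Take $s=(\Gamma(\varphi)/\kappa)^{4/5}$, or let $s\downarrow0$ if $\Gamma(\varphi)=0$.

For part 2, write $\Psi(\xi)=H(X|F)_\xi$, and let $\gamma$ be the difference of divergences in the statement. Put $\xi\oplus\xi'=\xi\otimes|0\rangle+\xi'\otimes|1\rangle$, where the new qubit lies outside $XF$. Conditional entropy is concave and homogeneous in the marginal on $XF$, so

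$$\Gamma(\xi,\xi')\triangleq\Psi(\xi\oplus\xi')-\Psi(\xi)-\Psi(\xi')\ge0$$

for all vectors $\xi$ and $\xi'$.

If $\operatorname{supp}\xi_{XF}\subseteq\operatorname{supp}\psi_{XF}$, then

$$\langle\xi,\Lambda[\psi]\xi\rangle-\Psi(\xi)=D(\xi_{XF}\|\psi_{XF})-D(\xi_F\|\psi_F)\ge0.$$

Using this for $\xi=\varphi\oplus\psi$ and for $\xi=\varphi$ shows that $\Gamma(\varphi,\psi)\le\gamma$. By part 1, both components of the gradient of $\Gamma$,

$$(\Lambda[\varphi\oplus\psi]-\Lambda[\varphi])\varphi\quad\text{and}\quad(\Lambda[\varphi\oplus\psi]-\Lambda[\psi])\psi,$$

have norm $O(\gamma^{1/5})$. Multiply the second by $x$, which commutes with operators on $XF$, and subtract the first. ∎

## Appendix C: Proof of Lemma 7

We drop the index $j-1$ from $H,U,x,\varphi,F$ and the index $j$ from $K,W,Z$. Let $q=g'$. Then $g(y)-g(y')=\int\hat q(t)(e^{ity}-e^{ity'})/(it)\,dt$. By (8), the left side of the lemma equals

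$$\int\frac{\hat q(t)}{it}\langle\psi,U(\theta t)(e^{i\theta tK}-1)\psi\rangle\,dt=\theta\langle\psi,Z\varphi[p^2]\rangle+\frac{\theta^2}2\langle\psi,x[g'']K^2\psi\rangle+O(\theta^3).\tag{21}$$

This quantity is real, so we may take the real part of each term.

Let $X$ be an operator on $F$, and put $J_v(s)=\langle e^{isH}\psi,Xe^{i(s+v)H}\psi\rangle$. In the Schmidt bases of $\psi$,

$$J_v(s)=\langle\rho_F^{is}\psi,XU(v)\rho_F^{is}\psi\rangle=\operatorname{Tr}\big[\rho_F^{1/2-is}X\rho_F^{1/2+is}\tilde U\big],$$

where the contraction $\tilde U$ is the transpose of the compression of $U(v)$ to the support. The last expression is entire in $s$ and bounded on horizontal strips. On the lines $\operatorname{Im}s=\pm\frac12$ its modulus is at most $\max\{\|X\psi\|,\|X^\dagger\psi\|\}$. By the three-lines theorem and Cauchy's estimates, $J_v'$ and $J_v''$ are bounded on $\mathbb R$ by an absolute constant times this maximum.

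For the linear term of (21), take $X=Z$. With $v=\theta(s+t)$,

$$2\langle\varphi[p],Z\varphi[p]\rangle-2\operatorname{Re}\langle\psi,Z\varphi[p^2]\rangle=\iint\hat p(s)\hat p(t)\big[J_v(-\theta s)+J_v(-\theta t)-J_v(0)-J_v(-v)\big]ds\,dt.$$

The bracket is a second difference and is $O(\theta^2|st|)$. Hence the real part of the linear term is $\theta\langle\varphi[p],Z\varphi[p]\rangle+O(\theta^3)$.

For the quadratic term, take $X=(2-W(s_0)-W(-s_0))/s_0^2$ with $s_0=\theta^{1/4}$. Then $\|X\|\le4\theta^{-1/2}$ and $\|X\psi-K^2\psi\|=O(\theta^{1/2})$. The bound on $J_v'$ gives

$$\langle\varphi[p_\pm],X\varphi[p_\pm]\rangle-\langle\psi,X\varphi[p_\pm^2]\rangle=\iint\hat p_\pm(s)\hat p_\pm(t)\big[J_v(-\theta s)-J_v(0)\big]ds\,dt=O(\theta^{1/2}).$$

Since $X$ commutes with every $x[\cdot]$, it follows that

$$\langle\psi,x[p_\pm^2]K^2\psi\rangle=\langle x[p_\pm]\psi,\,x[p_\pm]K^2\psi\rangle+O(\theta^{1/2}).$$

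For $x=x[p_\pm]$, the quantity $\|xe^{itK}\psi\|^2=\|W(t)x\psi\|^2$ does not depend on $t$. Differentiating twice at $t=0$ gives

$$\operatorname{Re}\langle x\psi,xK^2\psi\rangle=\|xK\psi\|^2=\|Z\varphi[p_\pm]\|^2.$$

Substituting in (21) proves the lemma. ∎

## Appendix D: Proofs of Lemma 10 and Corollary 2

Fix an event $\Omega$ and a number $\Delta$. Let $\sigma=\rho_{B^nE}$. For $a\in\mathcal A^n$, let $\rho^a$ be the operator on $B^nE$ that corresponds to $\{A^n=a\}\cap\Omega$. Using the spectral projectors $\Pi^a_\lambda$ of $\rho^a$ and $\Pi_{\lambda'}$ of $\sigma$, define

$$X_a=\sum_{\lambda,\lambda'>0}\frac{\sqrt\lambda}{1+e^{\Delta}\lambda/\lambda'}\,\Pi_{\lambda'}\Pi^a_\lambda,\qquad X_a'=\sqrt{\rho^a}-X_a.$$

The products $\Pi_{\lambda'}\Pi^a_\lambda$ are orthogonal in the Hilbert–Schmidt inner product. Therefore

$$\sum_a\|X_a\|_2^2=\mathbb E\frac{\mathbf 1_\Omega}{(1+e^{\Delta-L_n})^2},\qquad\sum_a\|X'_a\|_2^2=\mathbb E\frac{\mathbf 1_\Omega}{(1+e^{L_n-\Delta})^2}.\tag{22}$$

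The coefficients of $\sigma^{-1/2}X_a$ are $\frac12e^{-\Delta/2}\operatorname{sech}(y/2)$ with $y=\Delta+\ln(\lambda/\lambda')$. Moreover, $\operatorname{sech}(y/2)=\int e^{ity}\operatorname{sech}(\pi t)\,dt$. So $\sigma^{-1/2}X_a$ is $\frac12e^{-\Delta/2}$ times an average of contractions, and

$$\|\sigma^{-1/2}X_a\|\le\tfrac12e^{-\Delta/2}.\tag{23}$$

*Proof of Lemma 10:* Let $\Omega$ be the event that a given size $M>1$ is chosen, and let $\Delta=\ln M+n^{1/4}$. For a hash function $\mathsf h$ and operators $T=(T_a)$, put

$$\Theta(T)=\sum_{k=1}^M|k\rangle\langle k|\otimes\sum_a\big(\mathbf 1\{\mathsf h(a)=k\}-M^{-1}\big)T_a.$$

This size contributes $\frac12\mathbb E\|\Theta((\rho^a))\|_1$ to the secrecy error. With $X''_a=X'_a+X_a/2$, we have

$$\rho^a=X'_aX_a'^\dagger+X_aX_a''^\dagger+X''_aX_a^\dagger,\qquad\sum_a\|X''_a\|_2^2\le1.$$

By (22), the first term contributes at most $\Pr[\Omega,\ L_n\le\Delta+n^{1/4}]+e^{-2n^{1/4}}$.

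Let $T_a=\sigma^{-1/2}X_aX_a''^\dagger$. By the Cauchy–Schwarz inequality, the other two terms together contribute at most $\sqrt M\,\mathbb E\|\Theta(T)\|_2$. The collision probability is exactly $1/M$, so (23) gives

$$\mathbb E\|\Theta(T)\|_2^2\le\sum_a\|T_a\|_2^2\le e^{-\Delta}/4.$$

Their contribution is thus at most $e^{-n^{1/4}/2}$. Summing over the polynomially many values of $M$ proves the lemma. ∎

*Proof of Corollary 2:* Take $r>\bar Q^{-1}(p_0\epsilon^2)$ and $\Delta=nh_0-r\sqrt n$. By (6) and (22), for large $n$,

$$s\triangleq\sum_a\|X_a\|_2^2\ge\Pr[\Omega]-\bar Q(r)-o(1)\ge(1-\epsilon^2)\Pr[\Omega].$$

By (23), the state $s^{-1}\sum_a|a\rangle\langle a|\otimes X_aX_a^\dagger$ is at most $e^{-\Delta}(4s)^{-1}I\otimes\sigma$. Its min-entropy is therefore at least $\Delta-O(1)$.

We have $\operatorname{Tr}X_a^\dagger\sqrt{\rho^a}\ge\|X_a\|_2^2$. By Uhlmann's theorem, the squared fidelity of this state with $\rho|\Omega$ is at least $s/\Pr[\Omega]\ge1-\epsilon^2$. Letting $r$ decrease to $\bar Q^{-1}(p_0\epsilon^2)$ completes the proof. ∎

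## Appendix E: Proof of Corollary 4

Let $r=\bar Q^{-1}(\epsilon)$ and suppose that no such $\zeta$ exists. Along a subsequence, there are then strategies $\nu_n$ against which hashing to $nh(P)-\sqrt n(m+r+o(1))$ nats has secrecy error above $\epsilon$. Put $X_n=\theta(\sum_jf_j-nh(P))+m$. By Lemma 10,

$$\Pr[-o(1)\le X_n\le\theta Y_n-r+o(1)]\ge\epsilon-o(1).$$

Both $X_n$ and $\theta Y_n$ have bounded variance, and $\mathbb EY_n\le0$. Hence both have bounded mean. In particular $\delta(\nu_n)\to0$, and the law of $C$ tends to $P$.

Along a further subsequence, $(X_n,\theta Y_n)$ converges in law to a Gaussian pair $(X,Y)$ with positive variances and correlation below $1$. Such a pair satisfies $\Pr[X<0,\,Y\ge r]>0$. By (6),

$$\epsilon\le\Pr[0\le X\le Y-r]<\Pr[Y\ge r]\le\bar Q(r)=\epsilon,$$

which is a contradiction. ∎

*Example.* Measure a qubit from an untrusted source in one of the two Pauli bases $x$ and $z$, chosen uniformly. Let $C=A$ and $P=(\frac{1+q}2,\frac{1-q}2)$ with $0<q<1/\sqrt2$. If the qubit has Bloch vector $v$ and $E$ purifies it, then

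$$H(A|BE)=\tfrac12h_b\big(\tfrac{1+v_x}2\big)+\tfrac12h_b\big(\tfrac{1+v_z}2\big)-h_b\big(\tfrac{1+|v|}2\big),$$

where $h_b$ is the binary entropy.

The Hessian of $-h_b(\frac{1+|v|}2)$ is at least $(I-vv^T)^{-1}$. By the Cauchy–Schwarz inequality, $\xi_i^2/(1-v_i^2)\le\xi^T(I-vv^T)^{-1}\xi$ for $i=x,z$, and for $\xi\ne0$ equality cannot hold for both. So the function is strictly convex in the open ball. By symmetry, its unique minimizer with $C\sim P$ is $v=(q,0,q)$. Thus

$$h(P)=h_b\big(\tfrac{1+q}2\big)-h_b\big(\tfrac{1+\sqrt2q}2\big),$$

$P$ is regular, and $\sigma_f>0$.

At the minimizer, $L=\ln(\lambda/P_A)$. Given either value of $A$, the variable $\lambda$ takes both values $(1\pm\sqrt2q)/2$ with positive probability. Hence $f-L$ is not a function of $A$. It has positive variance, and its correlation with $f$ is below $1$.

It remains to treat strategies in which the qubit is purified by $EE'$ rather than by $E$. The function $H(A|BE)-H(A|BEE')$ is nonnegative on all vectors, and at such a strategy it is at most $\delta(\nu)$. By part 1 of Lemma 6, the two gradients $\nabla\Phi$ differ by $O(\delta(\nu)^{1/5})$. The first and second moments of $(f,f-L)$ are inner products of $\varphi$, $f\varphi$ and $\nabla\Phi(\varphi)$. As $\delta(\nu)\to0$, they therefore converge to the moments of the minimizer. Thus $V_-=V_+>0$, and Corollary 4 applies.
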